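# Algebraic Characterization of Toffoli Layers with Applications to Optimal Synthesis of CNOT-Based Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract**

*The matrix of a circuit of NOT, CNOT and Toffoli gates is a permutation matrix. We determine, including the leading constants, how many Toffoli gates and Toffoli layers are needed to synthesize such a matrix. Consider n-bit permutations on W = n+q lines, where q ≥ 0 lines are clean ancillas and W ≤ 2^{n/16}. The worst-case Toffoli count is (1/3+o(1))n2ⁿ/W, and the worst-case Toffoli depth is (9/7+o(1))n2ⁿ/W². Without ancillas these values are asymptotic to 2ⁿ/3 and (9/7)2ⁿ/n.*

*The two optima cannot be reached together, and we find the trade-off curve between them. The proof describes a Toffoli layer by three binary matrices and shows that almost all the information in these matrices can be used to encode a prescribed permutation.*

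## 1. Introduction

Quantum algorithms evaluate classical functions by means of reversible subcircuits. These are usually CNOT-based, that is, built from NOT, CNOT and Toffoli gates. In common fault-tolerant architectures the Toffoli gate is by far the most expensive of the three. The number of Toffoli gates, the number of Toffoli layers and the number of lines are therefore central cost measures.

Saeedi, Saheb Zamani and Sedighi [1] showed that the matrix of a CNOT-based circuit is a permutation matrix, and gave a procedure that converts such a matrix into a circuit. Their characterization does not bound the cost of the circuit. Later work determined the order of the total gate count. For the Toffoli count with a limited number of lines, no matching leading constants appear to be known.

In this paper, the characterization is made quantitative. Let a circuit on $W$ lines have $T$ Toffoli gates in $D$ layers. We prove that the boundary of what suffices for all $n$-bit permutations (even ones, if there is no ancilla) is, asymptotically, the curve

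$$3WT-\frac{2T^2}{D}=n2^n,\qquad T\le \frac{DW}{3}. \tag{1}$$

Theorem 1 is the lower bound and Theorem 4 is the matching upper bound. The upper bound is the main work, since it requires each Toffoli gate to carry up to $3W$ bits of the specification.

Section 2 fixes the model and Section 3 reviews earlier results. Section 4 characterizes Toffoli layers by matrices, and Section 5 applies this to synthesis. Section 6 gives examples and Section 7 concludes.

## 2. Preliminary

Logarithms are binary. Bit vectors and the matrices acting on them are over $\mathbb F_2$. The symbol $\odot$ denotes the coordinatewise product, and $\mathbf 1$ is the all-ones vector.

NOT and CNOT gates generate all invertible affine maps, including SWAP. A Toffoli gate maps $(x,y,t)$ to $(x,y,t+xy)$. A *layer* is a nonempty set of Toffoli gates on disjoint lines.

Every circuit is an alternating sequence of affine circuits and layers. Its *Toffoli count* $T$ is the number of Toffoli gates, and its *Toffoli depth* $D$ is the number of layers. The least $D$ for a given circuit is the largest number of Toffoli gates on a directed path through it. For a circuit on $W$ lines, the *occupancy* $T/(DW)$ is at most $1/3$.

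Following [1], a permutation matrix of size $2^n\times2^n$ is called a *well-formed QMatrix*. We identify it with a permutation $\pi$ of $\mathbb F_2^n$. A circuit on $W=n+q$ lines *realizes* $\pi$ if it maps $(x,0^q)$ to $(\pi(x),0^q)$ for every $x$.

On four or more lines every gate is an even permutation [2]. We therefore call $\pi$ *admissible* if $q\ge1$ or $\pi$ is even.

Throughout, $n$ is sufficiently large and

$$n\le W\le 2^{n/16}.$$

All asymptotic estimates are for $n\to\infty$ and are uniform in the other parameters.

**Fact 1** [3, Corollary 7.4]**:** A NOT gate with $m$ controls can be implemented with $O(m)$ Toffoli gates and one further line. This *borrowed* line may hold any value and is restored. Negative controls cost only extra NOT gates.

**Fact 2** [4]**:** Every permutation of $\mathbb F_2^n$ is a product of $2n-1$ *single-target gates*. Such a gate adds to one bit an arbitrary Boolean function of the other $n-1$ bits.

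**Observation 1:** A transposition of $\mathbb F_2^m$ costs $O(m)$ Toffoli gates with one borrowed line. For $m\ge4$, a 3-cycle costs $O(m)$ Toffoli gates with no extra line.

**Proof:** Any three distinct points of $\mathbb F_2^m$ are affinely independent. Hence all transpositions are conjugate under affine maps, and so are all 3-cycles. The NOT gate with $m-1$ controls is a transposition, so Fact 1 gives the first claim.

Let $N_1$ flip $x_2$ when $x_1=x_3=\dots=x_{m-1}=1$, borrowing $x_m$. Let $N_2$ flip $x_1$ when $x_2=x_m=1$. Then $(N_1N_2)^2$ cycles the three nonzero values of $(x_1,x_2)$ when $x_3=\dots=x_m=1$, and fixes all other points. □

## 3. Previous work

Shende et al. [2] realized every even permutation without ancillas using $O(n2^n)$ gates, and proved a lower bound of $\Omega(n2^n/\log n)$ on the total gate count. Zakablukov [5] and Wu and Li [6] gave constructions of that order. Counting only the Toffoli gates in the construction of [6] gives $O(2^n\log n)$.

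Maslov [7] studied the Toffoli count directly. He showed that its order is $\sqrt n\,2^{n/2}$ when ancillas are unlimited. For one ancilla he recorded the upper bound $(32+o(1))n2^n/\log n$.

The table lookup of Low, Kliuchnikov and Schaeffer [8], applied to $\pi$ and $\pi^{-1}$, gives Toffoli count $O(n2^n/q)$ in our range once $q$ exceeds a constant multiple of $n$. Recent papers improve the constant for lookups [9], [10]. In the leading term of [9], each Toffoli gate loads about one table bit per workspace line.

For $q>n$, Nie and Zi [11] obtained quantum circuits of size $O(n2^n/\log W)$ and total depth $O(n2^n/W)$. The Toffoli depth found here is smaller, by a factor of order $W$, than the bound that this implies. None of these works determines the leading constant of the Toffoli count or depth of permutations, or the trade-off between them.

Our proof uses several known ideas:

- Adding an auxiliary bit to each factor of a product, so that one multiplication serves two linear forms, is familiar from Winograd's inner product algorithm [12].
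- Sharing auxiliary computations among many pieces of a truth table is Lupanov's principle [13].
- Lemma 2 is a simultaneous diagonalization argument of the kind used for uniqueness of tensor decompositions [14].
- Theorem 3 adapts the collision proof of the leftover hash lemma [15].
- Input lines are used as conditionally clean ancillas, as in [16], [17].
- A sparse remainder is treated separately, as in [6].

The new step is to use the target direction of a Toffoli gate, together with both of its controls, at the full information rate. The gates then do not commute, and they scramble the register on which they act. Section 5 shows how to undo this at negligible cost.

## 4. Matrix characterizations

We first describe a single layer, which gives the lower bound. We then show that sequences of layers can encode almost every table.

**Definition 1:** Let $3k\le d$. A *$(d,k)$-triple* consists of two $k\times d$ matrices $A,B$ and a $d\times k$ matrix $V$ such that:

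1. The $2k$ rows of $A$ and $B$ are linearly independent.
2. $V$ has rank $k$.
3. $AV=BV=0$.

**Lemma 1:** The affine conjugates of a layer of $k$ Toffoli gates on $d$ lines are exactly the maps

$$y\mapsto y+V\big[(Ay+\alpha)\odot(By+\beta)\big], \tag{2}$$

where $(A,B,V)$ is a $(d,k)$-triple and $\alpha,\beta\in\mathbb F_2^k$. One layer still suffices to implement (2) when $\alpha,\beta$ are linear functions of additional lines. The number of triples lies between $2^{3kd-2k^2-4}$ and $2^{3kd-2k^2}$.

**Proof:** Conjugate a layer by $y\mapsto Py+y_0$. The result has the form (2), where $A$ and $B$ consist of the rows of $P$ at the controls, and $V$ consists of the columns of $P^{-1}$ at the targets. The three conditions follow from $PP^{-1}=I$.

Conversely, the row vectors annihilating $V$ form a space of dimension $d-k$. Extend the rows of $A,B$ to a basis of this space by the rows of a matrix $G$, and choose $C$ with $CV=I$. The matrix $P$ with row blocks $A,B,C,G$ is invertible, and $PV$ has row blocks $0,0,I,0$.

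Apply $P$ and add $\alpha,\beta$ to the first two blocks. Add their coordinatewise product to the third block, using one layer. Then remove $\alpha,\beta$ and apply $P^{-1}$. This implements (2).

The number of triples is

$$\prod_{i=0}^{k-1}(2^d-2^i)\prod_{i=0}^{2k-1}(2^{d-k}-2^i).$$

The stated bounds follow from $\prod_{i\ge1}(1-2^{-i})>1/4$. □

**Theorem 1:** For all but a fraction $2^{-2^n}$ of the admissible $\pi$, every circuit realizing $\pi$ satisfies

$$3WT-\frac{2T^2}{D}>(n-4)2^n. \tag{3}$$

The left side is read as zero if $T=0$.

**Proof:** Move all affine maps to the end of the circuit by conjugation. What remains is a product of $D$ maps (2) with $d=W$ and sizes $k_1+\dots+k_D=T$, followed by one affine map.

There are at most $2^T$ choices of the sizes, and $\sum k_i^2\ge T^2/D$. By Lemma 1, the logarithm of the number of permutations realized with given $T,D$ is therefore at most

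$$3WT-\frac{2T^2}{D}+3T+W^2+W.$$

Suppose that (3) fails. Since $T/D\le W/3$, we have $\frac73WT\le n2^n$, so $3T\le\frac97 2^n$. There are then at most $4^n$ pairs $(T,D)$. Hence such circuits realize at most $2^{(n-4+9/7+o(1))2^n}$ permutations.

The number of admissible permutations is at least $(2^n)!/2\ge2^{(n-1.45)2^n}$. The ratio of these two numbers is below $2^{-2^n}$. □

**Notation 1:** For the upper bound, fix a real $\kappa$ with $W^{-1/2}\le\kappa\le1/3$, and an integer $w$ with $W-10\log W\le w\le W$. Put

$$L=\lceil W^{2/3}\rceil,\qquad p=\lceil W^{1/2}\rceil,\qquad c=\lceil\log W\rceil+1,$$

$$d=w-L(c+1)-3p-1,\qquad k=\lfloor\kappa d\rfloor,\qquad K=L(3kd-2k^2-4).$$

Then $d=(1-o(1))W$, $k=(1+o(1))\kappa W$, and

$$K=(1+o(1))\,Lk(3-2\kappa)W,\qquad K\le2W^{8/3}. \tag{4}$$

**Notation 2:** Fix distinct vectors $\gamma_1,\dots,\gamma_k\in\mathbb F_2^c$ whose first coordinate is 1. For $s\in\mathbb F_2^c$, let $\Lambda(s)=\operatorname{diag}(\gamma_1\cdot s,\dots,\gamma_k\cdot s)$. Write $\Lambda_i$ for its value at the $i$-th unit vector, so that $\Lambda_1=I$.

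For a $(d,k)$-triple and a *selector* $\sigma=(s,\tau)\in\mathbb F_2^c\times\mathbb F_2$, define

$$Q_\sigma(y)=y+V\big[(Ay+\tau\mathbf1)\odot(By+\Lambda(s)\mathbf1)\big]. \tag{5}$$

By Lemma 1, this is a permutation of $y$ for each $\sigma$. It takes one layer of $k$ Toffoli gates when $\sigma$ is held on $c+1$ further lines.

**Lemma 2:** Two $(d,k)$-triples are equal if $V\Lambda_iA=V'\Lambda_iA'$ for $1\le i\le c$ and $VB=V'B'$.

**Proof:** The case $i=1$ gives $VA=V'A'$. The column space of this matrix is that of $V$ and also that of $V'$. Thus $V'=VM$ with $M$ invertible, and $A=MA'$.

The other equations become $V\Lambda_iMA'=VM\Lambda_iA'$. Since $V$ is injective and $A'$ is surjective, $M$ commutes with every $\Lambda_i$. The $\gamma_j$ are distinct, so $M$ is diagonal. An invertible diagonal matrix over $\mathbb F_2$ is the identity. Hence $V=V'$ and $A=A'$, and then $B=B'$. □

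**Lemma 3:** Let $Q,Q'$ be the maps (5) of two different triples. Let $y,y'$ be jointly distributed random vectors with $y$ uniform. Let $\sigma$ be uniform and independent of $(y,y')$. Then

$$\Pr[Q_\sigma(y)\ne Q'_\sigma(y')]\ge1/8.$$

**Proof:** Put $x=Q_0(y)$, which is uniform, and $x'=Q'_0(y')$. Since $Ax=Ay$ and $Bx=By$, expanding (5) gives

$$Q_{s,\tau}(y)=x+V\Lambda(s)Ax+\tau VBx+\tau V\Lambda(s)\mathbf1.$$

The corresponding identity holds for $Q'$ and $x'$.

Suppose $Q_\sigma(y)=Q'_\sigma(y')$ for every $\sigma$. Taking $\sigma=0$ gives $x=x'$. Taking the unit vectors then gives

$$V\Lambda_iAx=V'\Lambda_iA'x\quad(1\le i\le c),\qquad VBx=V'B'x.$$

By Lemma 2, these equations confine $x$ to a fixed proper subspace. This has probability at most $1/2$.

For all other $(y,y')$, some coordinate of $Q_\sigma(y)+Q'_\sigma(y')$ is a nonzero Boolean function of degree at most two in $\sigma$. Such a function equals 1 on at least a quarter of its inputs. □

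**Theorem 2:** There is a family $\mathcal F$ of $2^K$ circuits on $w$ lines, called *blocks*, with the following properties.

1. Each block has $(1+o(1))Lk$ Toffoli gates in $(1+o(1))L$ layers.
2. Let $\varphi$ denote the last coordinate. For distinct $F,F'\in\mathcal F$ and uniform $z\in\mathbb F_2^w$,

$$\frac1{32}\le\Pr[\varphi(Fz)\ne\varphi(F'z)]\le\frac12. \tag{6}$$

**Proof:** Divide the $w$ lines into a data vector $y\in\mathbb F_2^d$, selectors $\sigma_1,\dots,\sigma_L$, three vectors $\rho,\rho',\xi\in\mathbb F_2^p$, and a last line $e$.

A block is specified by a sequence of $L$ triples. By Lemma 1 there are at least $2^K$ sequences, and we keep exactly $2^K$. For $\ell=1,\dots,L$, the block applies (5) to $y$, using the $\ell$-th triple and the selector $\sigma_\ell$.

Next, regard $y$ as a $p\times p$ matrix $Y$, padded with constant zeros. The block adds $\sum_i\rho_iY_{ij}$ to each $\xi_j$. This takes $p$ layers, one for each value of $i-j \bmod p$. Finally it adds $\sum_j\rho'_j\xi_j$ to $e$, in $p$ more layers.

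In total there are at most $Lk+d+p$ gates in at most $L+2p$ layers. Since $Lk=\Omega(W^{7/6})$ and $p=o(L)$, property 1 holds.

Consider two blocks on the same uniform input, and let $\ell$ be the last position at which their triples differ. The data entering step $\ell$ is uniform in each block, and the pair of data vectors is independent of $\sigma_\ell$. By Lemma 3, the data differ after this step with probability at least $1/8$. The later steps are the same bijections in both blocks, so they preserve inequality.

Let $\Delta$ be the sum of the two final matrices $Y$. It is independent of $\rho,\rho'$, and the two values of $e$ differ by $\rho^{\mathsf T}\Delta\rho'$. For a fixed $\Delta\ne0$, this bit is 1 with probability between $1/4$ and $1/2$. This proves (6). □

**Notation 3:** Put

$$a=\lceil5\log W\rceil,\qquad b=\lceil4\log W\rceil,\qquad H=2^a,\qquad U=2^b,$$

$$r=40W,\qquad R=r+\left\lceil\frac{U+2r}{K-1}\right\rceil.$$

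By (4), $U/K\ge W^{4/3}/2$. Hence $R=(1+o(1))U/K$.

**Definition 2:** Fix *seeds* $y_{i,u}\in\mathbb F_2^w$ for $1\le i\le R$ and $1\le u\le U$. An $H\times U$ binary table $f$ is *encodable* if there are blocks $F_{i,h}\in\mathcal F$ such that, for all $h$ and $u$,

$$f(h,u)=\sum_{i=1}^R\varphi\big(F_{i,h}F_{i,h-1}\cdots F_{i,1}\,y_{i,u}\big). \tag{7}$$

**Theorem 3:** The seeds can be chosen so that $y_{i,1},\dots,y_{i,U}$ are distinct for each $i$, and all but a fraction $2^{-W}$ of the tables are encodable.

**Proof:** We first treat one row. For an array $z=(z_{i,u})$ and independent uniform blocks $F_1,\dots,F_R$, consider the random vector

$$\Big(\sum_i\varphi(F_iz_{i,u})\Big)_{u\le U}\in\mathbb F_2^U.$$

Let $\chi(z)$ be the probability that two independent copies of this vector agree. Let $\delta(z)$ be its total variation distance from the uniform distribution.

Put $\varepsilon(F,F')=\mathbb E_y(-1)^{\varphi(Fy)+\varphi(F'y)}$, with $y$ uniform in $\mathbb F_2^w$. This equals 1 for $F=F'$, and by (6) it lies in $[0,15/16]$ otherwise. If the entries of $z$ are independent and uniform, then

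$$\mathbb E_z\chi(z)=\mathbb E_{(F_i),(F'_i)}\left(\frac{1+\prod_i\varepsilon(F_i,F'_i)}2\right)^U.$$

The two sequences of blocks differ in fewer than $r$ positions with probability at most

$$2^R2^{-K(R-r)}=2^{r-(K-1)(R-r)}\le2^{-U-r}.$$

In every other case the product is at most $(15/16)^r\le8^{-W}$. Therefore

$$2^U\,\mathbb E_z\chi(z)\le(1+8^{-W})^U+2^{-r}\le1+3U8^{-W}.$$

The Cauchy–Schwarz inequality gives $\delta(z)\le\frac12\sqrt{2^U\chi(z)-1}$. By concavity of the square root,

$$\mathbb E_z\delta(z)\le\sqrt{U8^{-W}}. \tag{8}$$

Now fix the seeds and choose all $F_{i,h}$ independently and uniformly. Let $\mu_h$ be the distribution of the table whose first $h$ rows are given by (7) and whose other rows are independent and uniform.

Condition on the blocks with second index less than $h$. They determine the first $h-1$ rows and the array

$$z^{(h)}_{i,u}=F_{i,h-1}\cdots F_{i,1}\,y_{i,u}.$$

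Under this conditioning, row $h$ of (7) is at distance $\delta(z^{(h)})$ from uniform. Thus $\mu_h$ and $\mu_{h-1}$ are at distance at most $\mathbb E\,\delta(z^{(h)})$, where the expectation is over the blocks.

Next choose the seeds independently and uniformly. Blocks are bijections, so for every fixed choice of blocks the array $z^{(h)}$ is uniform. By (8) and the triangle inequality, the expected distance between $\mu_H$ and the uniform distribution $\mu_0$ is at most

$$H\sqrt{U8^{-W}}=o(2^{-W}).$$

By Markov's inequality, the distance is at most $2^{-W}$ with probability $1-o(1)$. Two seeds with the same $i$ coincide with probability at most $RU^22^{-w}=o(1)$. Hence some choice of seeds has both small distance and no coincidence.

For that choice, $\mu_H$ gives no mass to the tables that are not encodable. Their fraction is therefore at most $2^{-W}$. □

## 5. Quantum circuit synthesis

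By Fact 2 it is enough to synthesize single-target gates. We do so in stages, each of which handles half of the remaining inputs. Write

$$T_\kappa=\frac1{(3-2\kappa)W},\qquad D_\kappa=\frac1{\kappa(3-2\kappa)W^2}.$$

These will be the Toffoli count and depth per bit of the specification.

**Lemma 4:** Let $t$ be one input line, and let $x=(x_1,\dots,x_{n-1})$ be the others. Let $1\le j\le b$, put $Z=2^{n-1-j}$, and let $f(x)$ be any Boolean function. There is a circuit mapping $(x,t,0^q)$ to $(x,t+g(x),0^q)$, for some function $g$, such that:

1. $g(x)=0$ if any of $x_1,\dots,x_{j-1}$ is zero.
2. $g(x)=f(x)$ if $x_1=\dots=x_{j-1}=1$ and $x_j=0$.

Its Toffoli count is at most $(1+o(1))ZT_\kappa$ and its Toffoli depth is at most $(1+o(1))ZD_\kappa$.

**Proof:** Call $x_1,\dots,x_{j-1}$ the *guards* and $x_j$ the *flag*. The next $a$ lines hold an *address* $h$. The remaining $\nu=n-1-j-a$ input lines, together with the $q$ ancillas, form the *working register*.

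The working register has $w=W-1-j-a\ge W-10\log W$ lines. Also $\nu\ge b$, because $n\ge16\log W$. Write its initial content as $(u,v,0^q)$, where $u$ has $b$ bits and $v$ has $\nu-b$ bits. We identify addresses with $1,\dots,H$ and values of $u$ with $1,\dots,U$.

On the inputs in condition 2, $f$ is a collection of $H\times U$ tables $f_v$, one for each $v$. Take the seeds of Theorem 3 for this $w$.

For a uniformly random table $\theta$, each $f_v+\theta$ fails to be encodable with probability at most $2^{-W}$. There are fewer than $2^W$ values of $v$. We can therefore fix one $\theta$ for which every $f_v+\theta$ is encodable. Let $F^v_{i,h}$ be the corresponding blocks.

Every operation on the working register below is a permutation that does not depend on the other lines. Each initial content thus has a definite *current position* at every step, known when the circuit is designed.

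---

**Stage synthesis algorithm**

1. For each $v$, do the following.
   - (a) Flip the flag if the working register holds the current position of one of the $U$ points $(u,v,0^q)$.
   - (b) For $i=1,\dots,R$:
     - (b1) Permute the working register so that the current position of each $(u,v,0^q)$ becomes $y_{i,u}$.
     - (b2) For $h=1,\dots,H$, apply $F^v_{i,h}$ to the working register. After each block, flip $t$ if all guards are 1, the flag is 1, the address equals $h$, and the last working line is 1.
   - (c) Repeat (a), using the new current positions.
2. Permute the working register so that all $2^\nu$ initial contents return to their original positions.
3. For each $(h,u)$ with $\theta(h,u)=1$, flip $t$ if all guards are 1, the address equals $h$, and the first $b$ working lines equal $u$.

---

*Correctness.* Steps (a) and (c) flip the flag on exactly the same inputs, so the flag is restored. Step 2 restores the working register, including the ancillas. The amount added to $t$ depends only on $x$, and it is zero if a guard is zero.

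Now take an input as in condition 2, with address $h$ and working content $(u,v,0^q)$. Its flag is 1 only during the pass of Step 1 that belongs to $v$. In that pass, $t$ receives

$$\sum_{i=1}^R\varphi\big(F^v_{i,h}\cdots F^v_{i,1}y_{i,u}\big)=f_v(h,u)+\theta(h,u).$$

Step 3 cancels the second term.

*Cost of Step (b2).* The total number of blocks is

$$\frac{2^\nu}{U}RH=\frac{ZR}{U}=(1+o(1))\frac ZK.$$

The flip after each block has $O(\log W)$ controls and borrows a working line other than the last. It costs $O(\log W)=o(L)$ Toffoli gates.

By Theorem 2 and (4), Step (b2) has total count at most $(1+o(1))ZLk/K=(1+o(1))ZT_\kappa$. Its total depth is at most $(1+o(1))ZL/K=(1+o(1))ZD_\kappa$.

*Cost of the other steps.* We show that they use $o(ZD_\kappa)$ Toffoli gates. Since $D_\kappa\le T_\kappa$, they are then negligible for both count and depth. Note that $D_\kappa\ge W^{-2}$.

Any $m$ distinct points can be sent to $m$ prescribed distinct points by at most $m$ transpositions, placing one point at a time. In the working register, each transposition costs $O(W)$ Toffoli gates by Observation 1, with $t$ borrowed. Steps (a) and (c) each consist of $U$ multiply controlled gates of cost $O(W)$, again with $t$ borrowed.

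Hence Steps (a), (b1) and (c) cost $O(2^\nu RW)=O(ZRW/H)$ in total. The ratio of this to $ZRL/U=(1+o(1))ZD_\kappa$ is

$$O\!\left(\frac{UW}{HL}\right)=O(W^{-2/3}).$$

Step 2 costs $O(2^\nu W)=O(Z/W^4)$.

Step 3 borrows the flag and costs $O(HU\log W)=O(W^9\log W)$. This is $o(Z/W^2)$, since $Z\ge2^n/(4W^4)\ge W^{12}/4$. □

**Theorem 4:** Let $W^{-1/2}\le\kappa\le1/3$. Every admissible $\pi$ is realized by a CNOT-based circuit on $W$ lines with

$$T\le(1+o(1))\frac{n2^n}{(3-2\kappa)W},\qquad D\le(1+o(1))\frac{n2^n}{\kappa(3-2\kappa)W^2}. \tag{9}$$

**Proof:** Decompose $\pi$ by Fact 2, and consider one single-target gate with control function $f$. For $j=1,\dots,b$, apply Lemma 4 to $f+g_1+\dots+g_{j-1}$, and call the resulting function $g_j$.

Suppose the first zero of $x$ is in position $j\le b$. Stage $j$ makes the sum added to $t$ equal to $f(x)$, and the later stages add nothing. The stages therefore realize a single-target gate that agrees with the required one unless $x_1=\dots=x_b=1$. The two permutations differ on at most $2^{n-b}$ inputs.

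Concatenate these circuits for all $2n-1$ gates. Since

$$(2n-1)\sum_{j=1}^b2^{n-1-j}<n2^n,$$

the result obeys (9). It realizes a permutation $\pi'$ that differs from $\pi$ on at most $(2n-1)2^{n-b}$ inputs.

It remains to append $\pi\pi'^{-1}$, which moves at most that many points. If $q=0$, this permutation is even, because both $\pi$ and $\pi'$ are. If it is odd, then $q\ge1$, and we split off one transposition of two moved points, borrowing an ancilla.

An even permutation moving $m$ points is a product of at most $m$ 3-cycles, since one 3-cycle inside its support can be used to fix a further point. By Observation 1, the correction thus costs

$$O(n^22^{n-b})=O(n2^n/W^3)=o(n2^nD_\kappa)$$

Toffoli gates. This preserves both bounds in (9). □

**Corollary 1:** For the hardest admissible permutation, and also for almost all admissible permutations, the minimum Toffoli count and the minimum Toffoli depth are respectively

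$$\Big(\frac13+o(1)\Big)\frac{n2^n}{W}\qquad\text{and}\qquad\Big(\frac97+o(1)\Big)\frac{n2^n}{W^2}.$$

**Proof:** For the upper bounds, take $\kappa=W^{-1/2}$ and $\kappa=1/3$ in Theorem 4.

For the lower bounds, let $\lambda=T/(DW)\le1/3$ be the occupancy of a circuit. Inequality (3) can be written in the two forms

$$T>\frac{(n-4)2^n}{(3-2\lambda)W},\qquad D>\frac{(n-4)2^n}{\lambda(3-2\lambda)W^2}. \tag{10}$$

The function $\lambda(3-2\lambda)$ is strictly increasing on $[0,1/3]$, with maximum $7/9$. □

The leading terms in (9) satisfy (1) with equality. Theorems 1 and 4 therefore match along the whole curve, and not only at its ends.

**Corollary 2:** For almost all admissible permutations, a circuit whose Toffoli depth is within a factor $1+o(1)$ of the minimum has at least $(3/7-o(1))n2^n/W$ Toffoli gates. A circuit whose Toffoli count is within a factor $1+o(1)$ of the minimum exceeds the minimum Toffoli depth by an unbounded factor.

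**Proof:** By (10), the first assumption forces $\lambda=1/3-o(1)$ and the second forces $\lambda=o(1)$. Substitute each value into the other inequality of (10). □

**Corollary 3:** For fixed $\kappa>0$, the circuit of Theorem 4 can be chosen to have $O(n2^n/\log W)$ gates of all types.

**Proof:** Every invertible affine map on $W$ lines can be implemented with $O(W^2/\log W)$ NOT and CNOT gates [18]. Apply this to each of the $D+1$ affine parts. □

This is the optimal order for the total gate count [2], [5].

## 6. Examples

The following values are consequences of the theorems above. No experiments are reported.

**Example 1:** Without ancillas, every even well-formed QMatrix has a circuit with $(1/3+o(1))2^n$ Toffoli gates. It also has a circuit with $(9/7+o(1))2^n/n$ Toffoli layers. Neither constant can be lowered. With one ancilla, the same values apply to all well-formed QMatrices.

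**Example 2:** With $q=n$ ancillas, the optimal worst-case count is $(1/6+o(1))2^n$. The optimal worst-case depth is $(9/28+o(1))2^n/n$.

**Example 3:** Table 1 lists four points of the curve (1).

| Occupancy $\kappa$ | $T$ in units of $n2^n/W$ | $D$ in units of $n2^n/W^2$ |
|---|---|---|
| $\to0$ | $1/3$ | $\sim1/(3\kappa)$ |
| $1/6$ | $3/8$ | $9/4$ |
| $1/4$ | $2/5$ | $8/5$ |
| $1/3$ | $3/7$ | $9/7$ |

**Table 1- Optimal pairs of Toffoli count and Toffoli depth**

## 7. Conclusions and future works

Up to affine maps, a layer of $k$ Toffoli gates on $W$ lines is described by about $3kW-2k^2$ bits. We showed that asymptotically all of these bits can be used in the synthesis of an arbitrary admissible QMatrix. This determines the leading constants of the Toffoli count and depth, and their trade-off, from zero to exponentially many clean ancillas.

The upper bound is an existence result. The seeds and blocks can be found by finite search, but we give no efficient method, and the $o(1)$ terms decay slowly. Finding a construction that runs in time polynomial in $2^n$ remains open. The proof also does not cover $W>2^{n/16}$, many ancillas in unknown initial states, or circuits with Hadamard gates or measurements, where the constants may differ.
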